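# Ground states of the Dirac–Fock model of crystals with heavy nuclei

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the physical fine structure constant $\alpha$, the periodic Dirac–Fock model of Catto, Meng, Paturel and Séré is known to have a ground state for neutral crystals with at most $17$ electrons per cell. We raise this number to $83$ for cells of physical size, which includes gold, lead and bismuth. When $\alpha$ is below a universal constant, we cover every subcritical nuclear charge $z<1/\alpha$. In both regimes, each ground state solves the self-consistent equation and is a projector.

## 1 Introduction

Relativistic effects in solids grow quickly with the nuclear charge $z$. They matter most for elements such as gold ($z=79$) and lead ($z=82$), so a mathematical theory of relativistic crystals should reach such charges.

For non-relativistic crystals, Catto, Le Bris and Lions [2] proved that the Hartree–Fock energy has a minimizer. Ghimenti and Lewin [9] showed that each minimizer is a projector. The Dirac–Fock energy, in contrast, is unbounded from below. For atoms and molecules its critical points were found by Esteban and Séré [5] and by Paturel [15]. Séré [16] obtained a ground state by minimizing over the density matrices that live in the positive spectral subspace of their own mean-field operator.

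Catto, Meng, Paturel and Séré [4] carried this definition over to crystals. They proved that a minimizer exists under a smallness condition which, for $\alpha\approx1/137$ and a cell of side $1000$, covers neutral crystals with $z\le17$. Their condition forces $\alpha z<1/2$ however small $\alpha$ is. Under a further smallness condition, Catto and Meng [3] showed that the minimizers are projectors. We know of no result for crystals beyond this range.

We prove both conclusions for $z\le83$ at the physical value of $\alpha$, and for all $z<1/\alpha$ when $\alpha$ is small. The second range is the natural one, since the Coulomb–Dirac operator has no distinguished self-adjoint extension for $\alpha z>1$. One expects the same range at the physical value of $\alpha$. We do not prove this, and the case $84\le z\le137$ remains open.

The proofs in [3, 4, 16] use a retraction onto the nonlinear constraint set, and they need it to be built from a contraction. We use no retraction. We solve an auxiliary problem in which the exchange term is frozen, and we compare each admissible state with its solutions.

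Several of our tools come from elsewhere.

- The doubling of variables is modelled on the analysis of the Roothaan algorithm by Cancès and Le Bris [1].
- The passage from one positive subspace to another belongs to the theory of min-max principles in a gap [10].
- The use of the inequality of [6, 18], and of concavity in the negative directions, goes back to [5].
- Lieb–Thirring inequalities were applied to Dirac–Fock atoms by Fournais, Lewin and Triay [7].
- The argument for the last shell follows the idea of [9], as does [3].

## 2 General setting of the model and main result

### 2.1 Preliminaries and functional framework

We take $\hbar$, $c$ and the electron mass equal to $1$. Nuclei of charge $z$ occupy the points of $\ell\mathbb Z^3$. The unit cell is $Q=(-\ell/2,\ell/2]^3$, and the periodic Coulomb potential is
$$G(x)=\frac1{\pi\ell}\sum_{n\in\mathbb Z^3\setminus\{0\}}\frac{e^{2i\pi n\cdot x/\ell}}{|n|^2}.$$
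Let $p=-i\nabla$, and let $D=\boldsymbol\alpha\cdot p+\beta$ be the free Dirac operator on $L^2(\mathbb R^3;\mathbb C^4)$. For a self-adjoint operator $A$ we put $P^+(A)=\mathbf 1_{[0,\infty)}(A)$ and $P^-(A)=1-P^+(A)$. Its quadratic form is denoted by $\langle A\rangle_\psi$.

An operator $h$ is *periodic* if it commutes with the lattice translations. It then has Bloch fibers $h_\xi$, with $\xi\in[-\pi/\ell,\pi/\ell)^3$. The symbol $\operatorname{Tr}h$ means the trace per unit cell, that is, the average over $\xi$ of the trace of $h_\xi$. We write $\rho_h$ for the density of $h$ and $\|h\|$ for its operator norm. The Hilbert space $\mathfrak S_2$ of periodic operators has the norm
$$\|h\|_2^2=\operatorname{Tr}h^*h=\iint_{Q\times\mathbb R^3}|h(x,y)|^2\,dx\,dy .$$
Traces involving unbounded operators are taken in the sense of forms. The states with $q$ electrons per cell form the set
$$\Gamma_q=\{\gamma\text{ periodic}:\ 0\le\gamma\le1,\ \operatorname{Tr}\gamma=q,\ \operatorname{Tr}|D|\gamma<\infty\}.$$

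### 2.2 The periodic Dirac–Fock model

Let $\kappa=\alpha z<1$ and $\upsilon=\sqrt{1-\kappa^2}$. The operator $H=D-\kappa G$ is self-adjoint on $\{\psi\in H^{1/2}:H\psi\in L^2\}$; see Lemma 4.2. Let $W_h$ be the operator with kernel $h(x,y)/|x-y|$, and set
$$V_h=G*\rho_h-W_h,\qquad \mathcal D(\rho)=\int_Q\rho\,G*\rho,\qquad \mathcal X(h)=\iint_{Q\times\mathbb R^3}\frac{|h(x,y)|^2}{|x-y|}\,dx\,dy .$$
Convolutions are taken over $Q$. The energy and the mean-field operator of $\gamma\in\Gamma_q$ are
$$\mathcal E(\gamma)=\operatorname{Tr}H\gamma+\frac\alpha2\mathcal D(\rho_\gamma)-\frac\alpha2\mathcal X(\gamma),\qquad D_\gamma=H+\alpha V_\gamma .$$
The operator $V_\gamma$ is bounded. This is the model of [4], with the exchange term written in position space.

### 2.3 Ground state energy and main result

Following [4], we define
$$\Gamma_q^+=\{\gamma\in\Gamma_q:\ \gamma\le P^+(D_\gamma)\},\qquad I_q=\inf_{\Gamma_q^+}\mathcal E .$$

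**Assumption 2.1.** We have $\alpha>0$, $q>0$, $z\ge0$, and one of the following holds.

- **(A)** $\alpha\le1/137$, $\ z\le83$, $\ q\le83$, $\ \ell\ge600$.
- **(B)** $\alpha\le\alpha_0$, $\ \alpha z<1$, $\ \alpha q\le1$, $\ \ell\ge\max\{1/\alpha,\,30/\upsilon\}$.

Here $\alpha_0\in(0,1/900]$ is a universal constant, fixed in the proof.

**Theorem 2.2 (Existence and structure of ground states).** *Under Assumption 2.1, the infimum $I_q$ is attained. For every minimizer $\gamma_*$, the operator $D_{\gamma_*}$ is invertible, and there is $\nu\in(0,1.005]$ such that*
$$\gamma_*=\mathbf 1_{[0,\nu)}(D_{\gamma_*})\qquad\text{or}\qquad\gamma_*=\mathbf 1_{[0,\nu]}(D_{\gamma_*}).$$

**Remark 2.3.** The length $600$ is about $2.3$ Å. The volume per atom of gold corresponds to $\ell\approx665$. The condition in [4] also allows small cells at weak coupling, and we do not treat those.

**Remark 2.4.** If $z\le1/\alpha-1$, then $\upsilon\ge\sqrt\alpha$. The last condition in (B) then says only that the cell is at least one Bohr radius wide.

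## 3 Sketch of proof of Theorem 2.2

Let $\tau=0$ in case (A) and $\tau=1/2$ in case (B). We freeze the exchange term by setting
$$A(g,\gamma)=H+\tau+\alpha G*\rho_\gamma-\alpha W_g,\qquad F(g,\gamma)=\mathcal E(\gamma)+\frac\alpha2\mathcal X(\gamma-g).$$
Thus $A(\gamma,\gamma)=D_\gamma+\tau$ and $F(\gamma,\gamma)=\mathcal E(\gamma)$. For $g,\gamma,\gamma'\in\Gamma_q$ one has
$$F(g,\gamma)-F(g,\gamma')=\operatorname{Tr}\big[A(g,\gamma')(\gamma-\gamma')\big]+\frac\alpha2\mathcal D(\rho_\gamma-\rho_{\gamma'}).\tag{3.1}$$
The last term is non-negative.

Let $A$ be an invertible, bounded periodic perturbation of $H$. We denote by $\lambda(A)$ the bottom of its positive spectrum, and we set
$$e_q(A)=\min\{\operatorname{Tr}A\gamma:\ \gamma\in\Gamma_q,\ \gamma\le P^+(A)\}.$$
We call the minimizers the *Aufbau states* of $A$. By the bathtub principle, they are the $\gamma\in\Gamma_q$ such that
$$\mathbf 1_{(0,\nu)}(A)\le\gamma\le\mathbf 1_{(0,\nu]}(A)\tag{3.2}$$
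for some *Fermi level* $\nu$.

It is convenient to replace $G$ by a positive kernel. For $\mu>0$ let
$$Y_\mu(x)=\sum_{j\in\mathbb Z^3}\frac{e^{-\mu|x-\ell j|}}{|x-\ell j|}.$$
With $m=\sqrt3\pi/\ell$, we define
$$T=\sqrt{p^2+m^2}\le|D|,\qquad \mathcal T(\gamma)=\operatorname{Tr}T\gamma,\qquad\phi_\gamma=\alpha Y_m*\rho_\gamma,\qquad U(\gamma)=\int_Q\phi_\gamma\rho_\gamma .$$
We work in the convex set
$$\mathcal K=\begin{cases}\{\gamma\in\Gamma_q:\ \mathcal T(\gamma)\le530\}&\text{in case (A)},\\ \{\gamma\in\Gamma_q:\ \operatorname{Tr}(|H|+1)\gamma\le4q\}&\text{in case (B)}.\end{cases}$$
Finally, let
$$\mathcal S=\{\gamma\in\Gamma_q^+:\ \mathcal E(\gamma)\le1.008\,q\},$$
$$\mathcal P=\{(g,\gamma)\in\mathcal K^2:\ \gamma\text{ is an Aufbau state of }A(g,\gamma)\}.$$

**Proposition 3.1 (A priori estimates).** *Under Assumption 2.1 the following hold.*

1. *For $g,\gamma\in\mathcal K\cup\{0\}$, the operator $A=A(g,\gamma)$ satisfies $|A|\ge1/4$. Its Aufbau states belong to $\mathcal K$ and have a Fermi level $\nu\le\tau+1.005$. Any two such operators satisfy $\|P^+(A)-P^+(A')\|<1$. For $\gamma\in\mathcal K$, the operator $D_\gamma$ has no spectrum in $[-\tau,0]$.*
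2. *$\mathcal S\subset\mathcal K$.*
3. *Let $(g',\gamma')\in\mathcal P$. Let either $(g,\gamma)\in\mathcal P$ or $g=\gamma\in\mathcal S$. With $A=A(g,\gamma)$ and $A'=A(g',\gamma')$, one has*
$$\phi_\gamma+\phi_{\gamma'}+0.03\le|A|+\lambda(A')\quad\text{as forms on }\operatorname{Ran}P^-(A).\tag{3.3}$$

**Strategy of the proof.** A fixed point theorem shows that each $g\in\mathcal K$ is the first component of a pair in $\mathcal P$. The function $F$ attains its minimum on $\mathcal P$. Inequality (3.3) implies that the minimizing pair has $g=\gamma$, and that no element of $\mathcal S$ has lower energy.

**Organization of the paper.** Section 4 collects the basic estimates. Proposition 3.1 is proved in Section 5 and Theorem 2.2 in Section 6. The appendices contain the proofs of Lemmas 4.1–4.4. Decimal constants are rounded so that the stated inequalities hold.

## 4 Fundamental estimates

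Throughout, $\varepsilon=\alpha(4.4\,q+5.5)/\ell$. We have $\varepsilon\le0.0046$ in case (A), and also in case (B) for small $\alpha_0$.

We often use the operator monotonicity of the square root in the following form. If $J$ is an isometry, $B,C\ge0$, and $\|BJ\psi\|\le\|C\psi\|$ on the domain of $C$, then $J^*BJ\le C$.

### 4.1 Estimates on the Coulomb terms

Write $W_h=W_h^\mu+\widetilde W_h^\mu$, where $W_h^\mu$ has the kernel $h(x,y)e^{-\mu|x-y|}/|x-y|$.

**Lemma 4.1.** *One has $|G-Y_m|\le4.4/\ell$. For self-adjoint periodic $h$ and $\mu>0$,*
$$\pm W_h^\mu\le Y_\mu*\rho_{|h|},\qquad\|\widetilde W_h^\mu\|\le\mu\|h\|,\tag{4.1}$$
$$\mathcal X(h)\le\tfrac\pi2\|T^{1/2}h\|_2^2,\qquad\|T^{-1/2}W_h\|_2^2\le\tfrac\pi2\mathcal X(h),\qquad\||p|^{-1}W_h\|_2\le2\|h\|_2 .\tag{4.2}$$
*For $g,\gamma\in\Gamma_q\cup\{0\}$ one can write $\alpha V_\gamma=\Phi_\gamma+R_\gamma$, and*
$$0\le\Phi_\gamma\le\phi_\gamma,\qquad\|R_\gamma\|\le\varepsilon,\qquad\operatorname{Tr}\Phi_\gamma\gamma\ge U(\gamma)-\tfrac\pi2\alpha\mathcal T(\gamma),\tag{4.3}$$
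$$W_g\ge0,\qquad\alpha G*\rho_\gamma-\alpha W_g\ge-\alpha\sqrt q\,T-\varepsilon,\tag{4.4}$$
$$\phi_\gamma^2\le\frac{8\alpha}{3\pi}U(\gamma)\,T,\qquad1.52\int_Q\rho_\gamma^{4/3}\le\mathcal T(\gamma),\qquad U(\gamma)\le1.51\,\alpha q^{2/3}\mathcal T(\gamma).\tag{4.5}$$

### 4.2 Spectral properties of the periodic Coulomb–Dirac operator

**Lemma 4.2.** *Let $\kappa<1$ and $\ell\ge600$. Then $H$ is self-adjoint and has no spectrum in $(-1+18/\ell,\ \upsilon-18/\ell)$. Moreover $c_\kappa|D|\le|H|+1\le C|D|$ with $c_\kappa>0$.*

A bounded periodic perturbation $A$ of $H$ therefore has form domain $H^{1/2}$. For a bounded interval $I$, the fibers of $\mathbf 1_I(A)$ have uniformly bounded rank.

**Lemma 4.3 (Explicit constants).** *In case (A),*
$$|H|\ge0.787,\qquad T\le3.84\,|H|,\qquad\operatorname{Tr}|H|\gamma\ge q-2.7\quad\text{for }\gamma\in\Gamma_q .\tag{4.6}$$
*For every $a\in\mathbb R^3$ one also has*
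$$G(\cdot-a)\le1.104\,|D|+8.1/\ell\quad\text{as forms on }\operatorname{Ran}P^\pm(D).\tag{4.7}$$

**Lemma 4.4 (A bound uniform in $\kappa$).** *For $0<s<1/2$ there is $C_s$, independent of $\kappa<1$ and $\ell\ge600$, such that*
$$\|\psi\|_{H^s}\le C_s\|\psi\|^{1-s}\big(\|\psi\|+\|H\psi\|\big)^s .$$

### 4.3 Spectral subspaces of mean-field operators

In this subsection $A$ and $A'$ are bounded, periodic, self-adjoint perturbations of $H$.

**Lemma 4.5.** *Let $S$ be a periodic self-adjoint unitary operator. Suppose that, for some $\delta>0$,*
$$\operatorname{Re}\langle S\psi,A\psi\rangle\ge\delta\langle|D|\rangle_\psi\quad\text{on }\operatorname{Dom}A .\tag{4.8}$$
*Then $|A|\ge\delta$. For $\psi\in\operatorname{Ran}P^\pm(A)$ and $\psi_t=e^{-t|A|}\psi$, one has*
$$\int_0^\infty\langle|D|\rangle_{\psi_t}\,dt\le\frac{\|\psi\|^2}{2\delta}.\tag{4.9}$$
*For all $\gamma\in\Gamma_q$ and $\lambda>0$,*
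$$\phi_\gamma\le\Big(\frac{2\alpha\,U(\gamma)}{3\pi\delta\lambda}\Big)^{1/2}(|A|+\lambda)\quad\text{as forms on }\operatorname{Ran}P^\pm(A).\tag{4.10}$$
*If $A'$ also satisfies (4.8) with the same $S$, then $\|P^+(A)-P^+(A')\|<1$.*

*Proof.* The first claim is immediate. Differentiating $\langle S\rangle_{\psi_t}$ gives Lyapunov's identity
$$\pm\langle S\rangle_\psi=2\int_0^\infty\operatorname{Re}\langle S\psi_t,A\psi_t\rangle\,dt,$$
which proves (4.9). In the same way, using (4.5) and (4.9),
$$\langle\phi_\gamma\rangle_\psi=2\int_0^\infty\operatorname{Re}\langle\phi_\gamma\psi_t,|A|\psi_t\rangle\,dt\le\Big(\frac{8\alpha U(\gamma)}{3\pi\delta}\Big)^{1/2}\|\psi\|\,\langle|A|\rangle_\psi^{1/2}.$$
This implies (4.10).

Since $|A|\le C|D|$, Lyapunov's identity also gives $\pm\langle S\rangle_\psi\ge c\|\psi\|^2$ for some $c>0$. For unit vectors $\psi\in\operatorname{Ran}P^+(A)$ and $\chi\in\operatorname{Ran}P^-(A')$ we deduce
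$$2c\le\langle S\rangle_\psi-\langle S\rangle_\chi\le2\sqrt{1-|\langle\psi,\chi\rangle|^2}.$$
Hence $\|P^+(A)P^-(A')\|<1$, and likewise $\|P^-(A)P^+(A')\|<1$. The larger of these two norms equals $\|P^+(A)-P^+(A')\|$. ∎

**Lemma 4.6 (Change of positive subspace).** *Let $A$ and $A'$ be invertible, with $\|P^+(A)-P^+(A')\|<1$.*

*(a) If $A\ge\lambda\ge0$ as a form on $\operatorname{Ran}P^+(A')$, then $\lambda(A)\ge\lambda$.*

*(b) Let $\gamma\in\Gamma_q$ with $\gamma\le P^+(A)$, and let $Z=\gamma^{1/2}$. There is a periodic operator $\chi=P^-(A)\chi$ such that*
$$\tilde\gamma=(Z+\chi)(Z+\chi)^*$$
*has its range in $\operatorname{Ran}P^+(A')$ and its trace equal to $q+\|\chi\|_2^2$. Moreover,*
$$\operatorname{Tr}A\gamma\ge e_q(A')+\operatorname{Tr}(A-A')\tilde\gamma+\operatorname{Tr}\big(|A|+\lambda(A')\big)\chi\chi^* .\tag{4.11}$$

*Proof.* Put
$$\Delta=P^+(A)-P^+(A')=\frac1{2\pi}\int_{\mathbb R}(A-it)^{-1}(A'-A)(A'-it)^{-1}dt .$$
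This formula shows that $\Delta$ is bounded from $L^2$ to $H^{1/2}$.

For $\psi\in\operatorname{Ran}P^+(A)$ let $\tilde\psi=(1+\Delta)^{-1}\psi$. Then $P^+(A)\tilde\psi+P^-(A')\tilde\psi=\psi$. So $P^-(A')\tilde\psi$ lies in $\operatorname{Ran}P^+(A)\cap\operatorname{Ran}P^-(A')=\{0\}$. It follows that $\tilde\psi\in\operatorname{Ran}P^+(A')$, and that $\tilde\psi-\psi=-\Delta\tilde\psi$ lies in $\operatorname{Ran}P^-(A)\cap H^{1/2}$. In particular $\langle A\rangle_\psi\ge\langle A\rangle_{\tilde\psi}$ and $\|\tilde\psi\|\ge\|\psi\|$. This proves (a).

For (b), take $\chi=(1+\Delta)^{-1}Z-Z$. Then
$$\operatorname{Tr}A\gamma=\operatorname{Tr}A\tilde\gamma+\operatorname{Tr}|A|\chi\chi^*,\qquad(Z+\chi)^*(Z+\chi)=\gamma+\chi^*\chi .$$
Let $\mathcal U$ be the partial isometry in the polar decomposition of $Z+\chi$. We have $\tilde\gamma=\mathcal U\gamma\,\mathcal U^*+\mathcal U\chi^*\chi\,\mathcal U^*$. Both terms live in $\operatorname{Ran}P^+(A')$. The first belongs to $\Gamma_q$, and the second has trace $\|\chi\|_2^2$. Hence $\operatorname{Tr}A'\tilde\gamma\ge e_q(A')+\lambda(A')\|\chi\|_2^2$. ∎

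We shall combine (4.11) with the following consequence of the triangle inequality. For $B\ge0$ and $s>0$,
$$\operatorname{Tr}B\tilde\gamma+s^{-1}\operatorname{Tr}B\chi\chi^*\ge(1+s)^{-1}\operatorname{Tr}B\gamma .\tag{4.12}$$

**Lemma 4.7 (Fermi level).** *For $g,\gamma\in\Gamma_q\cup\{0\}$, the spectral projector of $A(g,\gamma)-\tau$ on $[0.995,1.005]$ has trace at least $q$.*

*Proof.* Let $k=(6\pi^2q)^{1/3}/\ell$ and $\Pi=P^+(D)\mathbf 1_{\{|p|\le k\}}$. This projector has trace $2q$ and constant density. Since $\sum_{n\ne0}|n|^{-4}<16.6$, we have $\ell^{-3/2}\|G\|_{L^2(Q)}\le1.3/\ell$. With (4.2) this gives
$$\|(A(g,\gamma)-\tau-1)\Pi\|_2\le\sqrt{2q}\,\eta,\qquad\eta=\frac{k^2}2+\frac{1.3\,\alpha(z+q)}\ell+\sqrt2\,\alpha k .$$
One has $\sqrt2\,\eta\le0.005$ in case (A), and also in case (B) for small $\alpha_0$. Chebyshev's inequality ends the proof. ∎

## 5 A priori estimates

This section proves Proposition 3.1.

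### 5.1 Case (A)

**Step 1: the gap.** Take $S=\operatorname{sgn}D$ and write $\psi_\pm=P^\pm(D)\psi$. Then
$$\operatorname{Re}\langle S\psi,A\psi\rangle=\langle A\rangle_{\psi_+}-\langle A\rangle_{\psi_-}.$$
Let $A=A(g,\gamma)$ with $g,\gamma\in\Gamma_q\cup\{0\}$. In the first term we apply (4.7) to $\kappa G$, and we use (4.3) if $g=\gamma$ and (4.4) otherwise. In the second term we apply (4.7) to $\alpha G*\rho_\gamma$, and we use $W_g\ge0$ and $G\ge-4.4/\ell$. Now
$$1-\frac{83}{137}\Big(1.104+\frac{8.1}{600}\Big)-0.0046>0.318,\qquad\alpha\sqrt q\le0.0665 .$$
So (4.8) holds with $\delta=0.318$ if $g=\gamma$, and with $\delta=0.25$ in general.

By Lemma 4.7 and (4.8), every Aufbau state $\gamma'$ of such an operator satisfies
$$\mathcal T(\gamma')\le1.005\,q/0.25\le334 .\tag{5.1}$$
Together with Lemma 4.5, this proves statement 1.

On $\operatorname{Ran}P^+(H)$, (4.4) and (4.6) give $A\ge(1-0.0665\cdot3.84)\,0.787-\varepsilon$. By Lemma 4.6(a),
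$$\lambda(A)\ge0.58 .\tag{5.2}$$
Finally, for every $\gamma'\in\Gamma_q$, inequality (4.10) becomes
$$\phi_{\gamma'}\le\sqrt{\frac{U(\gamma')}{645\,\delta\lambda}}\;(|A|+\lambda)\quad\text{on }\operatorname{Ran}P^-(A).\tag{5.3}$$

**Step 2: a first bound on $\mathcal S$.** Let $\gamma\in\mathcal S$, and put
$$Z=\gamma^{1/2},\qquad U=U(\gamma),\qquad K=\operatorname{Tr}|H|\gamma,\qquad N=\big\||H|^{1/2}P^-(H)Z\big\|_2^2 .$$
Then $K=\operatorname{Tr}H\gamma+2N$. By (4.3), (4.5) and (4.6),
$$U\le0.807K,\qquad\operatorname{Tr}H\gamma=\mathcal E(\gamma)-\frac\alpha2\operatorname{Tr}V_\gamma\gamma\le83.86-\frac U2+0.0221K .\tag{5.4}$$

To estimate $N$, differentiate $e^{-t|H|}P^-(H)P^+(D_\gamma)e^{-t|D_\gamma|}$ in $t$. Since $Z=P^+(D_\gamma)Z$, we obtain
$$|H|^{1/2}P^-(H)Z=\int_0^\infty|H|^{1/2}e^{-t|H|}P^-(H)\,\big(\alpha G*\rho_\gamma-\alpha W_\gamma\big)\,e^{-t|D_\gamma|}Z\,dt .$$
For the direct part we use the inequality
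$$\Big\|\int_0^\infty|H|^{1/2}e^{-t|H|}f_t\,dt\Big\|_2^2\le\frac12\int_0^\infty\|f_t\|_2^2\,dt,$$
together with $|\alpha G*\rho_\gamma|\le\phi_\gamma+\varepsilon$, (4.5) and (4.9).

For the exchange part we use $\|Z\|\le1$, and we expand each fiber in eigenbases of $H$ and $D_\gamma$. The time integral multiplies a matrix element of $W_\gamma$ by $\sqrt a/(a+b)\le a^{-1/2}$, where $a$ and $b$ are the moduli of the two eigenvalues. Altogether, by (4.2) and (4.6),
$$\begin{aligned}\sqrt N&\le\frac12\sqrt{\frac q{0.318}}\Big(\sqrt{\frac{8\alpha U}{3\pi}}+\varepsilon\Big)+\alpha\big\||H|^{-1/2}W_\gamma\big\|_2\\&\le0.637\sqrt U+0.038+0.0441\sqrt K .\end{aligned}$$

The resulting bound on $\operatorname{Tr}H\gamma+2N$ increases with $U$. We may therefore replace $U$ by $0.807K$, and we find
$$K\le83.9+0.379K+0.094\sqrt K .$$
Hence $K\le137$, so that $\mathcal T(\gamma)\le530$ and $U\le111$. This proves statement 2.

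**Step 3: $U\le30$ on $\mathcal S$.** Keep the same $\gamma$ and apply Lemma 4.6(b) with $A=D_\gamma$ and $A'=H$. By (4.3) and (4.6),
$$\operatorname{Tr}D_\gamma\gamma\ge q-2.7-\varepsilon q+\operatorname{Tr}\Phi_\gamma\tilde\gamma+\operatorname{Tr}(|D_\gamma|+0.78)\chi\chi^* .$$
Put $s=\sqrt{U/159}<1$. By (5.3), the last term is at least $s^{-1}\operatorname{Tr}\Phi_\gamma\chi\chi^*$. We now use (4.12) and
$$\mathcal E(\gamma)=\operatorname{Tr}D_\gamma\gamma-\frac\alpha2\operatorname{Tr}V_\gamma\gamma\le1.008\,q .$$
This gives
$$\Big(\frac1{1+s}-\frac12\Big)\operatorname{Tr}\Phi_\gamma\gamma\le2.7+(0.008+1.5\,\varepsilon)q\le4 .$$
Since $\operatorname{Tr}\Phi_\gamma\gamma\ge U-6.1$ by (4.3), it follows that
$$f(s):=(159s^2-6.1)(1-s)-8(1+s)\le0 .$$
The cubic $f$ is negative at $0$ and $1$, and it has a negative root. It exceeds $2$ at $\sqrt{30/159}$ and at $\sqrt{111/159}$. Hence it is positive between these two points. As $U\le111$, we conclude that $U\le30$.

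**Step 4: $U\le12$ on $\mathcal P$.** Let $(g,\gamma)\in\mathcal P$. Let $\gamma_0$ be an Aufbau state of $A_0=A(g,0)=H-\alpha W_g$. Since $A_0\gamma_0\ge0$,
$$\begin{aligned}e_q(A_0)&\ge\operatorname{Re}\operatorname{Tr}\big[(\operatorname{sgn}H)A_0\gamma_0\big]\\&\ge\operatorname{Tr}|H|\gamma_0-\alpha\|T^{-1/2}W_g\|_2\,\|T^{1/2}\gamma_0\|_2\\&\ge q-2.7-\tfrac\pi2\alpha\sqrt{530\cdot334}\ \ge\ q-7.53 .\end{aligned}$$
The last line uses (4.2), (4.6) and (5.1).

Apply Lemma 4.6(b) with $A=A(g,\gamma)$ and $A'=A_0$. Here $A-A_0\ge\phi_\gamma-\varepsilon$, and $\lambda(A_0)-\varepsilon\ge0.57$ by (5.2). Using $\operatorname{Tr}A\gamma\le1.005\,q$, (5.3) and (4.12), we get
$$\frac{U(\gamma)}{1+\sqrt{U(\gamma)/91}}\le7.53+(0.005+\varepsilon)q\le8.4 .$$
The left side increases with $U(\gamma)$ and exceeds $8.7$ at $12$. So $U(\gamma)\le12$.

Finally, $\sqrt{30}+\sqrt{12}<\sqrt{645\cdot0.25\cdot0.55}$. In the situation of statement 3, (5.3) therefore gives $\phi_\gamma+\phi_{\gamma'}\le|A|+0.55$ on $\operatorname{Ran}P^-(A)$. With (5.2) this is (3.3). ∎

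### 5.2 Case (B)

In this subsection $C$ denotes universal constants. Let $g,\gamma\in\Gamma_q\cup\{0\}$, and let $K\ge q$ be an upper bound for $\operatorname{Tr}(|H|+1)g$ and $\operatorname{Tr}(|H|+1)\gamma$.

**Step 1: a relative bound.** For $E\ge1$, cut the spectrum of $|H|$ at the points $2^jE$, $j\ge0$. Apply Lemma 4.4 with $s=3/8$ to each piece and sum. This gives
$$|D|^{3/4}\le CE^{-1/4}(|H|+E).$$
Take $E=K/q$. The Lieb–Thirring inequality (A.2) then bounds $\rho_g$ and $\rho_\gamma$ in $L^{5/4}(Q)$ by $Cq^{1/5}K^{3/5}$.

For a Bloch wave $\psi$ one has $|W_g^m\psi|\le\rho_g^{1/2}\,Y_m*(\rho_g^{1/2}|\psi|)$. Also $Y_m\le C/|x|$ on $Q$. The Hölder and Hardy–Littlewood–Sobolev inequalities yield
$$\|\phi_\gamma\psi\|_{L^2(Q)}+\alpha\|W_g^m\psi\|_{L^2(Q)}\le C\alpha q^{1/5}K^{3/5}\|\psi\|_{L^{30/11}(Q)} .$$
Use the embedding $H^{2/5}\subset L^{30/11}$ and integrate over the fibers. Then apply Lemma 4.4, Young's inequality and $\alpha q\le1$. Both for $w=\alpha G*\rho_\gamma-\alpha W_g$ and for $w=\phi_\gamma$, we obtain
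$$\|w\psi\|\le\tfrac1{100}\|H\psi\|+b\|\psi\|,\qquad b=\tfrac1{50}+C\alpha^{1/3}K/q .\tag{5.5}$$
By operator monotonicity,
$$|H|\le2|H+w|+2b,\qquad|w|\le\tfrac1{50}|H|+2b .\tag{5.6}$$

**Step 2: proof of statement 2.** Let $g=\gamma\in\mathcal S$ and $K=\operatorname{Tr}(|H|+1)\gamma$. We have $\operatorname{Tr}|D_\gamma|\gamma=\mathcal E(\gamma)+\frac\alpha2\operatorname{Tr}V_\gamma\gamma$. So (5.6) gives
$$K\le3.1\,q+\big(\tfrac1{50}+C\alpha^{1/3}\big)K .$$
Hence $K\le4q$ if $\alpha_0$ is small.

**Step 3: proof of statements 1 and 3.** Now take $K=4q$, and $\alpha_0$ so small that $b\le1/40$. By Lemma 4.2, the operator $H_\tau=H+\frac12$ satisfies $|H_\tau|\ge0.47$. Thus (5.5) gives $\|w\psi\|\le\frac1{10}\|H_\tau\psi\|$, and so $|w|\le\frac1{10}|H_\tau|$.

It follows that $A=A(g,\gamma)$ satisfies $|A|\ge0.9|H_\tau|\ge0.42$. It also satisfies (4.8) with $S=\operatorname{sgn}H_\tau$ and some $\delta>0$. By Lemma 4.7 and (5.6), its Aufbau states lie in $\mathcal K$. Inequality (3.3) holds because $\phi_\gamma+\phi_{\gamma'}\le\frac29|A|$.

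On $\operatorname{Ran}P^+(H_\tau)$, Lemma 4.2 and (4.3) give
$$D_\gamma+\tfrac12\ge\tfrac12+\upsilon-18/\ell-\varepsilon>\tfrac12 .$$
By Lemma 4.6(a), $D_\gamma$ has no spectrum in $[-\frac12,0]$. ∎

## 6 Proof of Theorem 2.2

From now on, constants may depend on $\alpha,z,q,\ell$.

### 6.1 The auxiliary problem

We give $\mathcal K$ the weak topology of $\mathfrak S_2$. By Lemma 4.2, $\mathcal T$ is bounded on $\mathcal K$. So for bounded periodic $B$ and $\gamma\in\mathcal K$,
$$\big|\operatorname{Tr}B\mathbf 1_{\{|p|>\Lambda\}}\gamma\big|\le C\|B\|\Lambda^{-1/2}.\tag{6.1}$$
Since $B\mathbf 1_{\{|p|\le\Lambda\}}\in\mathfrak S_2$, no charge is lost under weak limits. Hence $\mathcal K$ is compact and metrizable, and $\gamma\mapsto\operatorname{Tr}B\gamma$ is continuous on it. It is non-empty by Proposition 3.1.

**Lemma 6.1.** *For each $g\in\mathcal K$ there is $\gamma$ with $(g,\gamma)\in\mathcal P$. The function $F$ attains its minimum on $\mathcal P$.*

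*Proof.* Let $\gamma_n\to\gamma$ in $\mathcal K$, and put $h_n=\gamma_n-\gamma$. By (4.5), $\rho_{h_n}$ tends weakly to $0$ in $L^{4/3}(Q)$. So $G*\rho_{h_n}\to0$ in $L^6(Q)$, and $\mathcal D(\rho_{h_n})\to0$.

The kernels of $h_n$ are bounded in $H^{1/2}_{\rm loc}(\mathbb R^6)$, so they tend to $0$ in $L^2_{\rm loc}$. The region $|x-y|>1/a$ contributes $O(a)$ to $\mathcal X(h_n)$. The region $|x-y|<a$ contributes $O(\sqrt a)$, by Young's inequality and $|\gamma_n(x,y)|^2\le\rho_{\gamma_n}(x)\rho_{\gamma_n}(y)$. Hence $\mathcal X(h_n)\to0$. By (4.2), $\|T^{-1/2}W_{h_n}\|_2\to0$.

Suppose in addition that $g_n\to g$ in $\mathcal K$. Along a subsequence, $A_n=A(g_n,\gamma_n)$ then converges to $A=A(g,\gamma)$ in the norm resolvent sense on almost every fiber. Let $\gamma_n'\to\gamma'$ be Aufbau states of $A_n$, with Fermi levels $\nu_n\to\nu$. Approximate the indicator functions in (3.2) from below and above by continuous functions. Since $|A_n|\ge1/4$, the inequalities pass to the limit. So $\gamma'$ is an Aufbau state of $A$.

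For fixed $g$, the map sending $\gamma$ to the set of Aufbau states of $A(g,\gamma)$ thus has a closed graph. Its values are non-empty convex subsets of $\mathcal K$. The Kakutani–Fan–Glicksberg theorem gives a fixed point.

The same argument shows that $\mathcal P$ is compact. Take $f\in C_c(\mathbb R)$ with $f(t)=t$ on $[0,2]$. On $\mathcal P$ we have
$$F(g,\gamma)=\operatorname{Tr}\big[f(A(g,\gamma))\gamma\big]-\tau q-\frac\alpha2\mathcal D(\rho_\gamma)+\frac\alpha2\mathcal X(g).$$
This is continuous, by (6.1) and the convergence of $f(A_n)\mathbf 1_{\{|p|\le\Lambda\}}$ in $\mathfrak S_2$. ∎

### 6.2 A comparison principle

**Lemma 6.2.** *Let $(g',\gamma')\in\mathcal P$. Let either $(g_0,\gamma_0)\in\mathcal P$ or $g_0=\gamma_0\in\mathcal S$, and put $A=A(g_0,\gamma_0)$. Let $\gamma\in\Gamma_q$ satisfy $\gamma\le P^+(A)$, and put $B=A-A(g',\gamma)$. If $\|B\|+\|\phi_\gamma-\phi_{\gamma_0}\|_\infty\le0.005$, then*
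$$F(g',\gamma')\le F(g',\gamma)+200\,\|B\gamma^{1/2}\|_2^2 .$$
*If $B=0$ and equality holds, then $\gamma$ is an Aufbau state of $A$.*

*Proof.* Let $A'=A(g',\gamma')$ and $\sigma=\rho_\gamma-\rho_{\gamma'}$, so that $A-A'=B+\alpha G*\sigma$. Take $\chi$ from Lemma 4.6(b). Then $\tilde\gamma-\gamma=k+\chi\chi^*$, where $k=\chi Z+Z\chi^*$. By (3.1) and (4.11),
$$F(g',\gamma)-F(g',\gamma')\ge\operatorname{Tr}\big(|A|+\lambda(A')\big)\chi\chi^*+\operatorname{Tr}(A-A')(k+\chi\chi^*)+\frac\alpha2\mathcal D(\sigma).$$

We have $|\rho_k|\le2(\rho_\gamma\rho_{\chi\chi^*})^{1/2}$. Completing the square and using the Cauchy–Schwarz inequality gives
$$\begin{aligned}\frac\alpha2\mathcal D(\sigma)+\alpha\int_Q\rho_k\,G*\sigma&\ge-\frac\alpha2\mathcal D(\rho_k)\ge-2\alpha\int_Q\rho_{\chi\chi^*}\,|G|*\rho_\gamma\\&\ge-2\operatorname{Tr}(\phi_\gamma+\varepsilon)\chi\chi^* .\end{aligned}$$
Moreover $\alpha G*\sigma\ge\phi_\gamma-\phi_{\gamma'}-2\varepsilon$. The terms containing $\sigma$ therefore add up to at least
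$$-\operatorname{Tr}(\phi_\gamma+\phi_{\gamma'}+4\varepsilon)\chi\chi^* .$$
Now (3.3) and $4\varepsilon\le0.02$ yield
$$F(g',\gamma)-F(g',\gamma')\ge0.005\,\|\chi\|_2^2-2\|\chi\|_2\|BZ\|_2 ,$$
which implies the stated inequality.

If $B=0$ and equality holds, then $\chi=0$, so $\gamma\le P^+(A')$. Both terms on the right of (3.1) are then non-negative, and so both vanish. Hence $A'=A$, and $\gamma$ is an Aufbau state of this operator. ∎

### 6.3 Existence of minimizers and the self-consistent equation

Let $(g,\gamma)$ minimize $F$ on $\mathcal P$, and call the minimum $J$. For $t\in[0,1]$ put $g_t=g+t(\gamma-g)\in\mathcal K$, and choose $\gamma_t$ with $(g_t,\gamma_t)\in\mathcal P$. Apply Lemma 6.2 with $(g_0,\gamma_0)=(g,\gamma)$ and $(g',\gamma')=(g_t,\gamma_t)$. Here $B=t\alpha W_{\gamma-g}$, so for small $t$,
$$J\le F(g_t,\gamma_t)\le F(g_t,\gamma)+O(t^2)=J-t\alpha\mathcal X(\gamma-g)+O(t^2).$$
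Hence $g=\gamma$. By Proposition 3.1, $\gamma\in\Gamma_q^+$. By (4.3),
$$J=\mathcal E(\gamma)=\operatorname{Tr}D_\gamma\gamma-\frac\alpha2\operatorname{Tr}V_\gamma\gamma\le(1.005+\varepsilon/2)\,q\le1.008\,q .$$
So $\gamma\in\mathcal S$, and $I_q=\inf_{\mathcal S}\mathcal E\le J$.

Conversely, let $\gamma_*\in\mathcal S\subset\mathcal K$, and choose $\gamma'$ with $(\gamma_*,\gamma')\in\mathcal P$. Lemma 6.2 applies with $g_0=\gamma_0=g'=\gamma=\gamma_*$ and $B=0$. It gives
$$\mathcal E(\gamma_*)=F(\gamma_*,\gamma_*)\ge F(\gamma_*,\gamma')\ge J .$$
Thus $I_q=J$, and the infimum is attained.

If $\gamma_*$ is any minimizer, equality holds above, so $(\gamma_*,\gamma_*)\in\mathcal P$. By Proposition 3.1, $D_{\gamma_*}$ is invertible, and for some $\nu\in(0,1.005]$,
$$\gamma_*=\mathbf 1_{[0,\nu)}(D_{\gamma_*})+\omega_1,\qquad0\le\omega_1\le\mathbf 1_{\{\nu\}}(D_{\gamma_*}).$$

### 6.4 The last shell

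Put $\omega_2=\mathbf 1_{\{\nu\}}(D_{\gamma_*})-\omega_1$. We suppose that $\omega_1\ne0$ and $\omega_2\neq0$, and we derive a contradiction.

There are plane waves $e_\xi(x)=e^{i(\xi+p_0)\cdot x}v$, with fixed $p_0\in\frac{2\pi}\ell\mathbb Z^3$ and $v\in\mathbb C^4$, such that $\langle e_\xi,\omega_{2,\xi}e_\xi\rangle>0$ on a set of positive measure. Choose two distinct interior points of the Brillouin zone:

- $\xi_1$ is a Lebesgue point of $\xi\mapsto\operatorname{tr}\omega_{1,\xi}$, with positive value;
- $\xi_2$ is a Lebesgue point of $\xi\mapsto\operatorname{tr}\omega_{2,\xi}$ and of $\xi\mapsto\langle e_\xi,\omega_{2,\xi}e_\xi\rangle$, with positive values.

For small $r>0$ define
$$h_\xi=t_2\mathbf 1_{\{|\xi-\xi_2|<r\}}\,\omega_{2,\xi}-t_1\mathbf 1_{\{|\xi-\xi_1|<r\}}\,\omega_{1,\xi}.$$
We can choose $t_1,t_2\in(0,1]$, bounded below as $r\to0$, so that $\operatorname{Tr}h=0$. Then $\gamma=\gamma_*+h$ is an Aufbau state of $A(\gamma_*,\gamma_*)$, and so it belongs to $\mathcal K$.

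We have $\|h\|\le1$ and $\operatorname{Tr}|D||h|=O(r^3)$. By Kato's inequality, $G*\rho_h$ and $Y_\mu*\rho_{|h|}$ are $O(r^3)$ in $L^\infty$, for each fixed $\mu$. Taking $\mu$ arbitrarily small in (4.1) shows that $\|V_h\|\to0$.

For small $r$ we may thus apply Lemma 6.2 with $g_0=\gamma_0=\gamma_*$ and $g'=\gamma$, so that $B=-\alpha V_h$. Since $\operatorname{Tr}D_{\gamma_*}h=0$, we obtain
$$J\le\mathcal E(\gamma)+C\|V_h\gamma^{1/2}\|_2^2\le J-\frac\alpha2\mathcal X(h)+C\|\widetilde W_h^m\|_2^2+O(r^6).\tag{6.2}$$

Let $a_j$ be the $L^2$ norm of the kernel of $h$ on $Q\times(Q+\ell j)$. Then $a_j\le Cr^3$ and $\sum_ja_j^2=\|h\|_2^2\le Cr^3$. Splitting the sum at $|j|=1/r$ gives
$$\|\widetilde W_h^m\|_2^2\le C\sum_j\frac{a_j^2}{(1+|j|)^2}\le Cr^5 .$$

To bound $\mathcal X(h)$ from below, take a smooth $\varphi\ge0$ supported in the unit ball and equal to $1$ near $0$. Let $k_\xi=\varphi((\xi-\xi_2)/r)\,|e_\xi\rangle\langle e_\xi|$. Then $\operatorname{Tr}hk\ge cr^3$, and $|k(x,y)|=Cr^3|\hat\varphi(r(x-y))|$. By the Cauchy–Schwarz inequality,
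$$c^2r^6\le\mathcal X(h)\iint_{Q\times\mathbb R^3}|x-y|\,|k(x,y)|^2\,dx\,dy\le Cr^2\mathcal X(h).$$
So $\mathcal X(h)\ge c'r^4$ with $c'>0$, which contradicts (6.2) for small $r$. Hence $\omega_1=0$ or $\omega_2=0$, and Theorem 2.2 is proved. ∎

## Appendix A. Proof of Lemma 4.1

Comparing Fourier series gives
$$|G-Y_m|\le\frac4{3\pi\ell}+\frac3{4\pi\ell}\sum_{n\ne0}|n|^{-4}\le\frac{4.4}\ell .$$

The functions $e^{-\mu|x|}/|x|$ and $(1-e^{-\mu|x|})/|x|$ have positive Fourier transforms, and the second equals $\mu$ at $0$. So $W_h^\mu$ and $\widetilde W_h^\mu$ are superpositions of the operators $e^{ik\cdot x}he^{-ik\cdot x}$ with positive weights. For $\widetilde W_h^\mu$ the total weight is $\mu$. This proves the second bound in (4.1), and it shows that both operators are non-negative when $h\ge0$. The first bound in (4.1) follows from $|h(x,y)|^2\le\rho_{|h|}(x)\rho_{|h|}(y)$.

For (4.2), apply Kato's inequality $|x-y|^{-1}\le\frac\pi2|p|$ and Hardy's inequality $|x-y|^{-2}\le4p^2$ at fixed $y$, and integrate over $y\in Q$. Then (4.3) holds with $\Phi_\gamma=\phi_\gamma-\alpha W_\gamma^m$.

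**Sobolev inequalities.** The sharp inequalities on $\mathbb R^3$ [11, Chapter 8] are
$$S_2\|u\|_{L^6}^2\le\langle p^2\rangle_u,\qquad S_1\|u\|_{L^3}^2\le\langle|p|\rangle_u,$$
with $S_2=3(\pi/2)^{4/3}$ and $S_1=(2\pi^2)^{1/3}$. Let $\zeta=\sqrt8\,\mathbf 1_Q\prod_i\cos(\pi x_i/\ell)$. To a Bloch wave $u$ associate the family of functions $\zeta(\cdot-a)u$ on $\mathbb R^3$, with $a$ uniformly distributed in $Q$. This defines an isometry $J$ with $J^*p^2J=T^2$, and hence $J^*|p|J\le T$. Minkowski's inequality now gives, on each fiber,
$$S_2\|u\|_{L^6(Q)}^2\le\langle T^2\rangle_u,\qquad S_1\|u\|_{L^3(Q)}^2\le\langle T\rangle_u .\tag{A.1}$$

Since $T^2\phi_\gamma=4\pi\alpha\rho_\gamma$, we get $\|\phi_\gamma\|_{L^6(Q)}^2\le4\pi\alpha U(\gamma)/S_2$. The first bound in (4.5) follows from Hölder's inequality and $S_1S_2=3\pi^2/2$. We also get
$$U(\gamma)\le\frac{4\pi\alpha}{S_2}\|\rho_\gamma\|_{L^{6/5}(Q)}^2\le2.295\,\alpha q^{2/3}\int_Q\rho_\gamma^{4/3}.$$

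**Lieb–Thirring inequalities.** By [8, Theorem 2], for $s>0$ and $0\le\gamma\le1$ on $L^2(\mathbb R^3)$,
$$\operatorname{tr}|p|^s\gamma\ge K_s\int\rho_\gamma^{1+s/3},\qquad K_s>0,\qquad K_1\ge0.826\cdot\tfrac34(6\pi^2)^{1/3}.\tag{A.2}$$
With four spinor components, $K_s$ is multiplied by $4^{-s/3}$, and $4^{-1/3}K_1\ge1.52$.

The inequality holds per unit cell with the same constant. To see this, apply it to $\eta(\cdot/R)\,\gamma\,\eta(\cdot/R)$ for a smooth cut-off $0\le\eta\le1$. Divide by $R^3$ and let $R\to\infty$; then let $\eta$ tend to an indicator function. This completes the proof of (4.5).

**Proof of (4.4).** The Fourier transform of $e^{-2m|x|}/|x|^2$ is
$$\frac{4\pi}{|p|}\arctan\frac{|p|}{2m}\le\frac{2\pi^2}{\sqrt{p^2+m^2}} .$$
Let $u$ be a Bloch wave. The Cauchy–Schwarz inequality, (A.1) and the dual form of (A.1) give
$$\langle W_g^m\rangle_u^2\le2\pi^2\|g\|_2^2\,\big\langle|u|^2,T^{-1}|u|^2\big\rangle\le2\pi^2S_1^{-3}q\,\langle T\rangle_u^2=q\,\langle T\rangle_u^2 .$$
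Thus $W_g\le\sqrt q\,T+m$, and (4.4) follows. ∎

## Appendix B. Proofs of Lemmas 4.2–4.4

### B.1 Known results for one nucleus

For $\kappa<1$, the operator $H_{\rm at}=D-\kappa/|x|$ is self-adjoint on $\{\psi\in H^{1/2}:H_{\rm at}\psi\in L^2\}$ [14]. Its spectrum in $(-1,1)$ consists of shells $n\ge1$. The $n$-th shell has $2n^2$ eigenvalues, each at least
$$\big(1+\kappa^2/(n-1+\upsilon)^2\big)^{-1/2};\tag{B.1}$$
see [17, Chapter 7].

Let $H^0=H_{\rm at}-\beta$ be the massless operator. Morozov and Müller [13, Theorem 1.1] proved that $|H^0|\ge C_\kappa|p|$ with $C_\kappa>0$. For $\kappa<\sqrt3/2$ their constant is
$$C_\kappa=\Big(1-\frac{\pi a}2\Big)\frac{\sqrt{9+4\kappa^2}-4\kappa}{3(1-2a)},\qquad a=\upsilon\cot\frac{\pi\upsilon}2 .$$
Both factors decrease with $\kappa$. For the second factor, use the partial fraction expansion of the cotangent. It writes the inverse of this factor as a positive combination of the increasing functions $(\sqrt{9+4\kappa^2}+4\kappa)/(4n^2-1+\kappa^2)$, $n\ge1$.

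By scaling, $\|(H^0+t\beta)\psi\|\ge\upsilon t\|\psi\|$ for all $t>0$. This forces $\operatorname{Re}\langle H^0\psi,\beta\psi\rangle\ge-\kappa\|H^0\psi\|\|\psi\|$, and hence $\|H_{\rm at}\psi\|\ge\upsilon\|H^0\psi\|$. Therefore
$$|H_{\rm at}|\ge\upsilon C_\kappa|p|,\qquad\upsilon C_\kappa\ge0.267\quad\text{for }\kappa\le83/137 .\tag{B.2}$$

By [6, 18],
$$\frac1{|x|}\le\frac12\Big(\frac\pi2+\frac2\pi\Big)|D|\quad\text{on }\operatorname{Ran}P^\pm(D).\tag{B.3}$$
Finally, $\big|G-|x|^{-1}\big|\le5.1/\ell$ on $Q$, by [4, Lemma A.1 and Appendix D].

### B.2 Proof of Lemma 4.2

Let $\theta(r)$ equal $0$ for $r\le\ell/3$ and $\pi/2$ for $r\ge\ell/2$, and let it be affine in between. Put $\eta_j=\cos\theta(|x-\ell j|)$ for $j\in\mathbb Z^3$, and $\eta_\infty=(1-\sum_j\eta_j^2)^{1/2}$. Let $J$ be the isometry $\psi\mapsto(\eta_j\psi)_{j\in\mathbb Z^3\cup\{\infty\}}$. Let $\mathbb H$ be the direct sum of the operators $D-\kappa/|x-\ell j|$ and of $D$.

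The potentials differ from $-\kappa G$ by at most $8.1\kappa/\ell$ on the supports of the cut-offs. Also $\sum_j|\nabla\eta_j|^2\le(3\pi/\ell)^2$ and $\sum_j\eta_j\nabla\eta_j=0$, where the sums include $j=\infty$. Hence
$$\|\mathbb HJ-JH\|\le\frac{18}\ell,\qquad\|\mathbb HJ\psi\|\le\Big(\|H\psi\|^2+\frac{9\pi^2}{\ell^2}\|\psi\|^2\Big)^{1/2}+\frac{8.1\,\kappa}\ell\|\psi\| .\tag{B.4}$$
The operator $H$ is symmetric, and $(H-it)J^*(\mathbb H-it)^{-1}J=1+O(1/|t|)$. So $H$ is self-adjoint. By (B.4), its spectrum lies within $18/\ell$ of that of $\mathbb H$.

By the localization formula of [12], the operator $J^*|p|J-|p|$ has the kernel
$$\frac{\sum_j(\eta_j(x)-\eta_j(y))^2}{2\pi^2|x-y|^4}\le\frac{\min\{2,\,9\pi^2|x-y|^2/\ell^2\}}{2\pi^2|x-y|^4}.$$
Schur's test bounds its norm by $12\sqrt2/\ell$. With (B.2) this gives
$$T\le(\upsilon C_\kappa)^{-1}J^*|\mathbb H|J+22.5/\ell .\tag{B.5}$$
The bound $c_\kappa|D|\le|H|+1$ follows from (B.4) and (B.5). The bound $|H|\le C|D|$ follows from Hardy's inequality. ∎

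### B.3 Proof of Lemma 4.3

In case (A) we have $\upsilon\ge0.7955$, so $|H|\ge0.76$ by Lemma 4.2. The second bound in (B.4) then becomes
$$\|\mathbb HJ\psi\|\le\|H\psi\|+0.0084\,\|\psi\| .$$
Hence $|H|\ge0.787$ and $J^*|\mathbb H|J\le1.0107|H|$. Now (B.2) and (B.5) give $T\le3.84|H|$.

The fibers of $\mathbb H$ are $H_{\rm at}\oplus D_\xi$. By the min-max principle, each eigenvalue of $|H_\xi|$ is at least the corresponding eigenvalue of $|H_{\rm at}|$ minus $0.0084$. For $n=1,2,3,4$, the numbers (B.1) are at least
$$0.7955,\qquad0.9475,\qquad0.9773,\qquad0.9874 .$$
Therefore
$$\operatorname{Tr}(0.979-|H|)_+\le2\cdot0.1919+8\cdot0.0399+18\cdot0.0101<0.89 .$$
For $\gamma\in\Gamma_q$ we obtain $\operatorname{Tr}|H|\gamma\ge0.979\,q-0.89\ge q-2.7$.

For (4.7), we may take $a=0$ by translation invariance. We have $G\le v+8.1/\ell$, where
$$v(x)=\sum_j\frac{\mathbf 1_{\{|x-\ell j|<\ell/3\}}}{|x-\ell j|}.$$
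Decompose $v^{1/2}P^\pm(D)|D|^{-1}v^{1/2}$ into blocks indexed by the balls. By (B.3), the diagonal blocks have norm at most $1.1038$. The explicit kernel of $P^\pm(D)|D|^{-1}=\frac12(|D|^{-1}\pm D^{-1})$ is bounded by $e^{-|x-y|}$ for $|x-y|\ge1$. So the other blocks contribute at most
$$2\pi(\ell/3)^2\sum_{j\ne0}e^{-(|j|-2/3)\ell}<10^{-4}.$$
This proves (4.7). ∎

### B.4 Proof of Lemma 4.4

We first show that, with $C$ independent of $\kappa<1$,
$$\int_{|x|<R}|\psi|^2\le CR\,\|\psi\|\,\|H^0\psi\|\qquad\text{for }\psi\in\operatorname{Dom}H^0 .\tag{B.6}$$
We use the partial wave decomposition, with spin-orbit number $k\in\mathbb Z\setminus\{0\}$.

On the channels $|k|\ge2$ the orbital angular momentum is at least $1$, so $p^2\ge\frac94|x|^{-2}$. There $\|H^0\psi\|\ge\frac12\||x|^{-1}\psi\|$, which implies (B.6).

In each of the four channels $|k|=1$, the radial function $u\in L^2(\mathbb R_+;\mathbb C^2)$ solves
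$$u'+\frac1r\begin{pmatrix}k&-\kappa\\\kappa&-k\end{pmatrix}u=f,\qquad\|f\|=\|H^0\psi\| .$$
The matrix has norm at most $2$ and eigenvalues $\pm\upsilon$. In an orthonormal basis that makes it triangular, the system reads
$$u_1'-\frac\upsilon ru_1=f_1-\frac cru_2,\qquad u_2'+\frac\upsilon ru_2=f_2,\qquad|c|\le2 .$$
Since $\psi\in H^{1/2}$, we have $\int|u|^2\,dr/r<\infty$. Hence $u_2(r)=r^{-\upsilon}\int_0^rt^\upsilon f_2(t)\,dt$, and Hardy's inequality gives $\|u_2/r\|\le2\|f\|$.

Now integrate $(|u_1|^2)'$ and $(|u_2|^2)'$ from $r$ to $\infty$. The term $2\upsilon|u_1|^2/r$ has a favourable sign and can be dropped. We obtain $|u(r)|^2\le16\|u\|\|f\|$, which completes the proof of (B.6).

For $s<1/2$, (B.6) gives $\||x|^{-s}\psi\|\le C_s(\|\psi\|+\|H^0\psi\|)$. We have $\boldsymbol\alpha\cdot p\,\psi=H^0\psi+\kappa\psi/|x|$. The dual form of the fractional Hardy inequality gives $\||x|^{-1}\psi\|_{H^{s-1}}\le C_s\||x|^{-s}\psi\|$. Hence
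$$\|\psi\|_{H^s}\le C_s\big(\|\psi\|+\|H^0\psi\|\big).$$
By scaling, $\||p|^s\psi\|\le C_s\|\psi\|^{1-s}\|H^0\psi\|^s$.

For the periodic operator, apply this to each $\eta_j\psi$, and use the same bound with $\kappa=0$ for $j=\infty$. Sum the squares with Hölder's inequality and use (B.4). Since $J^*$ is bounded on $H^s$ uniformly in $\ell\ge600$, the lemma follows. ∎
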